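\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\oT}{\overline{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Stable solutions and the existence of weak KAM operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
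\maketitle

\begin{abstract}
Bowles and Ghoussoub associated an idempotent \textit{weak KAM operator}, and with it a \textit{Peierls barrier}, to Kantorovich operators that satisfy suitable continuity hypotheses. We replace these hypotheses by a necessary and sufficient condition, valid for every Kantorovich operator with a finite Mather constant: such a barrier exists if and only if some weak KAM solution is stable from above. For mass transports with a lower semi-continuous cost, this amounts to the existence of a continuous critical subsolution. Power boundedness is not sufficient, and no Borel condition on the operator is both necessary and sufficient. Power boundedness alone does yield a convex retraction onto a class of measurable weak KAM solutions.
\end{abstract}

\tableofcontents

\section{Introduction}

Kantorovich operators form a class that contains the Markov operators, the Lax--Oleinik operators of Hamiltonian dynamics and the Bellman operators of stochastic control. Bowles and Ghoussoub \cite{BG0,BG} extended to their iterates the weak KAM theory of Mather and Fathi, in the mass transport form given to it by Bernard and Buffoni \cite{BB}. Our purpose is to find the exact range of validity of this extension.

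Let $X$ be a compact metric space, and let $\P(X)$ be the set of its Borel probability measures with the weak$^*$ topology. A function $X\to[-\infty,+\infty)$ is \textbf{proper} if it is not identically $-\infty$. We write $USC(X)$ for the proper upper semi-continuous functions, and $USC_\sigma(X)$ for the limits of their increasing sequences.

\begin{definition}
A (backward) \textbf{Kantorovich operator} is a map $T:C(X)\to USC(X)$ that is monotone, convex, and affine on the constants, i.e., $T(f+a)=Tf+a$ for $a\in\R$.
\end{definition}

The lower semi-continuity axiom of \cite{BG} follows from these, since $Tf\le Tg+\|f-g\|_\infty$. The \textbf{linear transfer} and the \textbf{Mather constant} of $T$ are
\begin{equation}\label{transfer}
\T(\mu,\nu)=\sup_{f\in C(X)}\Big\{\int f\,d\nu-\int Tf\,d\mu\Big\},\qquad c=\min_{\mu\in\P(X)}\T(\mu,\mu).
\end{equation}
We always assume that $c$ is finite, and we call the minimizers \textbf{minimal measures}. The operator $T$ extends to discontinuous functions (Section \ref{sec.basic}), so it can be iterated. The transfer of $T^n$ is $\T_n=\T\star\dots\star\T$, where $\cR\star\T(\mu,\nu)=\min_\sigma\{\cR(\mu,\sigma)+\T(\sigma,\nu)\}$. One says that $T$ is \textbf{power bounded} if $\sup_n\max_X(T^n0+nc)<+\infty$.

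A \textbf{weak KAM solution} is a proper function $h$, bounded above, such that $Th+c=h$. A \textbf{weak KAM operator} for $T$ is a Kantorovich operator $R$ such that
\[
RR=R\qquad\hbox{and}\qquad TR+c=RT+c=R.
\]
In \cite[Section 5]{BG}, such an operator is constructed in four situations: when $T$ is power bounded and does not increase moduli of continuity, when $\T$ is weak$^*$-continuous, when $\T$ is regular and distance-like with $c=0$, and when $c=\min\T$. The most complete result concerns weak$^*$-continuous transfers. There the transfer $\cR$ of $R$ satisfies $\cR\le\liminf_n(\T_n-nc)$. This inequality ties $\cR$ to the long-time cost, and it places all minimal measures in the Aubry set.

When $\T$ is only lower semi-continuous, the end points should be allowed to move, as is customary in ergodic optimization \cite{GL}. We therefore say that $R$ satisfies the \textbf{Peierls inequality} if
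\begin{equation}\label{P}
\cR(\mu,\nu)\le\liminf_{k\to\infty}\big(\T_{n_k}(\mu_k,\nu_k)-n_kc\big)\quad\hbox{whenever }n_k\to\infty,\ \mu_k\to\mu,\ \nu_k\to\nu.
\end{equation}
If $\T$ is weak$^*$-continuous, the $\T_n$ are equicontinuous and the two inequalities are the same. For $f\in C(X)$, set
\[
\oT f(x)=\limsup_{n\to\infty,\ y\to x}\big(T^nf(y)+nc\big),
\]
where $y=x$ is allowed.

\begin{definition}\label{def.stable}
A function $h\in USC(X)$ is \textbf{stable} if for every $\eps>0$ there is $\phi\in C(X)$ with $h\le\phi$ and $\oT\phi\le h+\eps$.
\end{definition}

Our main result is the following. It assumes no continuity, regularity or growth of $T$.

\begin{theorem}\label{main}
For a Kantorovich operator $T$ with a finite Mather constant, the following are equivalent:
\begin{enumerate}
\item $T$ has a weak KAM operator that satisfies the Peierls inequality.
\item $T$ has a stable weak KAM solution.
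\item There is a stable function.
\end{enumerate}
In this case there is a least operator as in 1), namely
\begin{equation}\label{formula}
T_\infty f=\inf\{h\,;\ h\hbox{ is a stable weak KAM solution and }h\ge\oT f\}.
\end{equation}
It fixes every stable weak KAM solution, and in particular every continuous one.
\end{theorem}

Under the continuity hypotheses of \cite{BG}, $T_\infty$ is the operator constructed there (Corollary \ref{sufficient}). The properties of the Peierls barrier proved there for continuous transfers hold whenever $T_\infty$ exists (Corollary \ref{barrier} and Theorem \ref{OT}). For a mass transport with a lower semi-continuous cost $A$, the three conditions hold if and only if some $u\in C(X)$ satisfies $u(y)-u(x)\le A(x,y)-c$. For stochastic operators, all stable functions may be discontinuous.

One would like to do without any hypothesis, or at least to assume only power boundedness. Neither is possible. Some operators have no weak KAM solution at all (Example \ref{nosolution}), and some power bounded operators have none in $USC(X)$. In fact, within one compact family of power bounded operators on the circle, those that satisfy Theorem \ref{main} form a set that is not Borel (Theorem \ref{circle}). So no condition expressed by countably many inequalities on the iterates, as power boundedness and equicontinuity are, can replace stability.

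If semi-continuity of the solutions is given up, the continuity hypothesis can be removed altogether. Every power bounded $T$ has a monotone, convex, idempotent operator that commutes with it and maps onto a class of universally measurable weak KAM solutions (Theorem \ref{retraction}). A single solution in $USC_\sigma(X)$ exists as soon as $\liminf_n(T^n0+nc)$ is bounded above (Theorem \ref{solution}). Under that hypothesis, \cite[Section 3]{BG} obtains a subsolution for regular $T$, and it assumes power boundedness to obtain a solution.

When $X$ is finite, operators of this kind are the spectral projectors of Akian and Gaubert \cite{AG}. The link between stability and continuous Lyapunov functions goes back to Auslander and Seibert \cite{AS}; see Fathi and Pageault \cite{FP} for its relation to Aubry--Mather theory. A monograph by Ghoussoub on Kantorovich operators is announced in \cite{G}. We have not seen its text, and our comparisons are with \cite{BG}.

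Section \ref{sec.basic} collects the preliminaries. Section \ref{sec.solutions} deals with weak KAM solutions and power bounded operators. Section \ref{sec.idem} proves an insertion theorem for idempotent operators, which gives the necessity of stability. Theorem \ref{main} and its consequences are proved in Section \ref{sec.operators}. The counterexamples are in Section \ref{sec.ergodic}.

\section{Basic properties of Kantorovich operators and their iterates}\label{sec.basic}

Let $\cU=USC(X)\cup\{-\infty\}$. We write $g<f$ for strict inequality at every point. If $g\in\cU$ and $f\in C(X)$, this means that $\max(g-f)<0$. We shall often use the following form of Dini's lemma. If $(F_i)$ is a downward directed family of upper semi-continuous functions from a compact metric space to $[-\infty,+\infty)$, and $\mu$ is a probability measure, then
\begin{equation}\label{dini}
\inf_i\max F_i=\max\inf_iF_i\qquad\hbox{and}\qquad\inf_i\int F_i\,d\mu=\int\inf_iF_i\,d\mu.
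\end{equation}

Let $\cB$ be the class of functions $g:X\to[-\infty,+\infty)$ that are bounded above and \textit{upper semi-analytic}, i.e., all the sets $\{g>t\}$ are analytic. We use these facts from \cite[Chapter 7]{BS}. Upper semi-analytic functions are universally measurable, and they are preserved by sums and by countable suprema and infima. If $g$ is upper semi-analytic, so is $\sigma\mapsto\int g\,d\sigma$. If $\Phi(x,z)$ is upper semi-analytic and bounded above on a product of Polish spaces, then $\sup_z\Phi(x,z)$ is upper semi-analytic, and there are universally measurable $\eps$-maximizers for every $\eps>0$.

The transfer $\T$ is convex, lower semi-continuous and bounded below. The formula
\begin{equation}\label{extension}
Tg(x)=\sup_{\sigma\in\P(X)}\Big\{\int g\,d\sigma-\T(\delta_x,\sigma)\Big\}
\end{equation}
therefore defines a map $\cB\to\cB$ that is monotone, convex and affine on the constants. All compositions refer to this extension. The next lemma is essentially contained in \cite[Section 2]{BG}. We include the proof because our functions need not be bounded below.

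\begin{lemma}\label{basic}
Let $T$ and $R$ be any Kantorovich operators. Formula \eqref{extension} extends $T$, and the following hold.
\begin{enumerate}
\item $T$ maps $\cU$ to $\cU$, and $T(\inf g_i)=\inf Tg_i$ for every downward directed family $(g_i)$ in $\cU$.
\item If $g\in\cU$, $f\in C(X)$ and $T^ng<f$ for some $n\ge0$, there is $\chi\in C(X)$ with $g<\chi$ and $T^n\chi<f$.
\item For $g\in\cU$ we have $\int Tg\,d\mu=\max_\nu\{\int g\,d\nu-\T(\mu,\nu)\}$. The transfer of $RT$ is $\cR\star\T$.
\item If $g_n\uparrow g$ in $\cB$ and $g\le g_0+C$ for a constant $C$, then $Tg_n\uparrow Tg$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $C(X)$, the functional $f\mapsto\int Tf\,d\mu$ is either identically $-\infty$, or finite, convex and $1$-Lipschitz. In the second case its conjugate is infinite outside $\P(X)$. The Fenchel--Moreau theorem gives the formula in 3) for continuous $g$. Taking $\mu=\delta_x$ shows that \eqref{extension} extends $T$.

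The identity in 1) is \eqref{dini} applied on $\P(X)$. Each $g\in\cU$ is the infimum of the directed family of continuous $\chi>g$. Hence $Tg\in\cU$, and the formula in 3) passes to $g$. Applying \eqref{dini} to the functions $T^n\chi-f$ gives 2).

Using the formula in 3) twice, we get $\int RTf\,d\mu=\max_\nu\{\int f\,d\nu-\cR\star\T(\mu,\nu)\}$. Since $\cR\star\T(\mu,\cdot)$ is convex and lower semi-continuous, $\cR\star\T$ is the transfer of $RT$.

In 4), $\int g_n\,d\sigma\uparrow\int g\,d\sigma$ for every $\sigma$, because either $g_0$ is $\sigma$-integrable or all these integrals are $-\infty$.
\end{proof}

By 1), an identity between compositions of Kantorovich operators holds on $\cU$ as soon as it holds on $C(X)$.

\textbf{From now on we replace $T$ by $T+c$, so that $c=0$.} As in \cite{BG}, $g\in\cB$ is a \textbf{subsolution} if $Tg\le g$ and a \textbf{supersolution} if $g\le Tg$. We fix a minimal measure $\bar\mu$. By Lemma \ref{basic}(3),
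\begin{equation}\label{minimal}
\int g\,d\bar\mu\le\int Tg\,d\bar\mu\qquad\hbox{for all }g\in\cU.
\end{equation}
In particular, $\max T^nf\ge\min f$ for $f\in C(X)$. By compactness, $T$ is power bounded if and only if $\oT f<+\infty$ everywhere for one, hence for every, $f\in C(X)$.

\begin{lemma}\label{limsup}
If $T$ is power bounded, then $\oT$ is a Kantorovich operator. For $f,g\in C(X)$:
\begin{enumerate}
\item $\oT f\le T\oT f$.
\item If $\oT f<g$, then $T^nf<g$ for all large $n$.
\item If $T^jf\le T^kg$ for some $j,k\ge0$, then $\oT f\le\oT g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S_Nf$ be the upper semi-continuous envelope of $\sup_{n\ge N}T^nf$, as in \cite[Section 3]{BG}. Then $S_Nf\downarrow\oT f$ and $\max S_Nf\ge\min f$. By \eqref{dini}, $\oT f$ is proper and 2) holds. The other axioms and 3) are clear from the definition. Finally, $TS_Nf$ is upper semi-continuous and dominates $T^{n+1}f$ for $n\ge N$. Hence $TS_Nf\ge S_{N+1}f$, and 1) follows from Lemma \ref{basic}(1).
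\end{proof}

\section{Weak KAM solutions at the level of the Mather constant}\label{sec.solutions}

We begin with a fact that needs no hypothesis. It is a non-linear form of a lemma of Peres \cite{Pe}, and is related to the average cost optimality inequality of Sch\"al \cite{Sc}.

\begin{proposition}\label{super}
There is a greatest non-positive supersolution $u_0$. It belongs to $USC(X)$, and $\max u_0=0$.
\end{proposition}

\begin{proof}
For $\eta\ge0$, let $w_0^\eta=0$ and $w_{k+1}^\eta=\min(0,Tw_k^\eta+\eta)$. These functions are in $\cU$ and decrease with $k$. By induction, $w_k^\eta\le w_k^0+k\eta$, and \eqref{minimal} shows that each $w_k^\eta$ is $\bar\mu$-integrable.

Suppose that $\max w_k^0<0$ for some $k$. For small $\eta>0$ we then have $w_k^\eta<0$, so that
\[
Tw_{k-1}^\eta+\eta=w_k^\eta\le w_{k-1}^\eta.
\]
Integrating against $\bar\mu$ contradicts \eqref{minimal}. Hence $\max w_k^0=0$ for all $k$. The function $u_0=\inf_kw_k^0$ thus has maximum $0$, and $u_0=\min(0,Tu_0)$ by Lemma \ref{basic}(1). Any non-positive supersolution lies below every $w_k^0$, by induction.
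\end{proof}

\begin{theorem}\label{solution}
Suppose that $C:=\sup_x\liminf_nT^n0(x)<+\infty$. Then $h_0=\lim_n\uparrow T^nu_0$ is a weak KAM solution in $USC_\sigma(X)$, and $u_0\le h_0\le u_0+C$.
\end{theorem}

\begin{proof}
The functions $T^nu_0$ form an increasing sequence of supersolutions, and $T^nu_0\le T^n0$. So $h_0\le C$. Each $T^nu_0-C$ is then a non-positive supersolution, hence lies below $u_0$. Therefore $h_0\le u_0+C$, and Lemma \ref{basic}(4) gives $Th_0=h_0$.
\end{proof}

Section \ref{sec.ergodic} shows that it is not enough for $\liminf_nT^n0$ to be finite everywhere, and that $USC_\sigma(X)$ cannot be replaced by $USC(X)$.

\subsection*{A retraction for every power bounded operator}

The operator $T$ need not be continuous along decreasing sequences in $\cB$, so iterating a subsolution need not produce a solution. We use instead the method of negative dynamic programming \cite{St,MS}.

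\begin{lemma}\label{greatest}
Below each subsolution $v\in\cB$ there is a greatest supersolution $Gv\in\cB$, and $TGv=Gv$. On the convex set of subsolutions, $G$ is monotone, convex and affine on the constants.
\end{lemma}

\begin{proof}
Write $\kappa(x,\sigma)=\T(\delta_x,\sigma)$ on $Z=X\times\P(X)$. A \textit{plan} is a sequence $m=(m_k)_{k\ge0}$ in $\P(Z)$ whose first marginals $\mu_k$ satisfy $\mu_{k+1}=\int\sigma\,dm_k(x,\sigma)$. Plans form a closed subset of $\P(Z)^{\N}$. Set
\[
J_n(m)=\int v\,d\mu_n-\sum_{k<n}\int\kappa\,dm_k.
\]
Since $\int v\,d\sigma-\kappa(x,\sigma)\le v(x)$, the sequence $J_n(m)$ decreases to a limit $J(m)\in[-\infty,+\infty)$. Define
\[
Gv(x)=\sup\{J(m)\,;\ m\hbox{ is a plan with }\mu_0=\delta_x\}.
\]
The function $J$ is upper semi-analytic, so $Gv\in\cB$. Clearly $Gv\le v$. Since $J(m)$ is affine and monotone in $v$, the last assertion of the lemma holds.

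\textit{$Gv$ is a supersolution.} Let $m$ be a plan with $\mu_0=\delta_x$, and disintegrate $m_k=\mu_k\otimes q_k$ with Borel kernels $q_k$. For $y\in X$, let $m^y$ be the plan defined by $\mu_0^y=\delta_y$ and $m_k^y=\mu_k^y\otimes q_{k+1}$. By induction, $\int m_k^y\,d\mu_1(y)=m_{k+1}$. Hence
\[
J_{n+1}(m)=\int J_n(m^y)\,d\mu_1(y)-\int\kappa\,dm_0.
\]
Jensen's inequality gives $\int\kappa\,dm_0\ge\kappa(x,\mu_1)$. By monotone convergence,
\[
J(m)\le\int Gv\,d\mu_1-\kappa(x,\mu_1)\le TGv(x).
\]

\textit{It is the greatest one below $v$.} Let $u\le v$ be a supersolution, let $u(x)>-\infty$, and let $\eps>0$. Choose universally measurable maps $s_k:X\to\P(X)$ with
\[
\int u\,ds_k(y)-\kappa(y,s_k(y))\ge Tu(y)-\eps2^{-k-1}\qquad\hbox{for all }y.
\]
Consider the plan with $\mu_0=\delta_x$ and $m_k=(\mathrm{id},s_k)_\#\mu_k$. It satisfies
\[
\int u\,d\mu_{k+1}-\int\kappa\,dm_k\ge\int u\,d\mu_k-\eps2^{-k-1},
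\]
and all terms are finite by induction. Summing gives $J_n(m)\ge u(x)-\eps$ for every $n$. Thus $u\le Gv$.

Finally, $TGv$ is a supersolution and $TGv\le Tv\le v$. Hence $TGv\le Gv$.
\end{proof}

Let now $T$ be power bounded, with $M=\sup_{n\ge0}\max T^n0$. By Lemma \ref{limsup}, $\oT0-M$ is a non-positive supersolution. Therefore
\begin{equation}\label{compare}
\oT0\le u_0+M\le h_0+M.
\end{equation}
Consider the convex, $T$-invariant class
\[
\cG=\{g\in\cB\,;\ g\ge h_0-a\hbox{ for some }a\in\R\}.
\]
It contains all bounded functions of $\cB$, and in particular $C(X)$. If $\sup_n\|T^n0\|_\infty<+\infty$, then $h_0$ is bounded by \eqref{compare}, and $\cG$ consists exactly of these functions.

\begin{theorem}\label{retraction}
If $T$ is power bounded, there is a map $\Pi:\cG\to\cG$ that is monotone, convex and affine on the constants, satisfies
\[
\Pi\Pi=\Pi\qquad\hbox{and}\qquad T\Pi=\Pi T=\Pi,
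\]
and has as its range the set of all weak KAM solutions in $\cG$.
\end{theorem}

\begin{proof}
Let $g\in\cG$ with $g\ge h_0-a$, and let $Lg=\limsup_nT^ng$, the limit being pointwise. Then $Lg\in\cB$, and by \eqref{compare},
\[
h_0-a\le Lg\le h_0+M+\sup g.
\]
Both bounds are fixed by $T$. So the increasing sequence $v_0=Lg$, $v_{k+1}=\max(v_k,Tv_k)$ stays between them. By Lemma \ref{basic}(4), its limit $Vg$ is a subsolution, and it is the least one above $Lg$. Set $\Pi g=G(Vg)$.

Each step is monotone, convex and affine on the constants, hence so is $\Pi$. By Lemma \ref{greatest}, $\Pi g\ge h_0-a$ and $T\Pi g=\Pi g$, so $\Pi g$ is a weak KAM solution in $\cG$. We have $\Pi T=\Pi$ because $LT=L$. If $h\in\cG$ and $Th=h$, then $Lh=Vh=Gh=h$. This gives both the idempotence and the description of the range.
\end{proof}

\section{An insertion theorem for idempotent Kantorovich operators}\label{sec.idem}

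The proof below starts with the dyadic interpolation of Urysohn's lemma, as used for closed orders by Nachbin \cite{Na}. The interpolating functions are not ordered here. Convexity allows us to average them all the same.

\begin{theorem}\label{insertion}
Let $R$ be an idempotent Kantorovich operator, and let $f,g\in C(X)$ satisfy $Rf<g$. Then there is $h\in USC(X)$ such that
\begin{enumerate}
\item $Rh=h$ and $Rf\le h\le g$;
\item for every $\eps>0$, there is $\phi\in C(X)$ with $h\le\phi$ and $R\phi\le h+\eps$.
\end{enumerate}
\end{theorem}

\begin{proof}
For continuous functions, write $\phi\prec\psi$ if $R\phi<\psi$. In that case $R\phi=RR\phi\le R\psi$, so the relation is transitive. It also interpolates. Indeed, if $\phi\prec\psi$, then $R(R\phi)<\psi$, and Lemma \ref{basic}(2) gives $\chi\in C(X)$ with $\phi\prec\chi\prec\psi$.

We can thus choose $f_t\in C(X)$ for the dyadic $t\in[0,1]$, with $f_0=f$, $f_1=g$, and $f_s\prec f_t$ whenever $s<t$. The functions $Rf_t$ increase with $t$, and $Rf_1\le Rf_0+\ell$, where $\ell=\|g-f\|_\infty$. Consider
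\[
a_n=2^{-n}\sum_{j=0}^{2^n-1}Rf_{j2^{-n}},\qquad b_n=2^{-n}\sum_{j=1}^{2^n}Rf_{j2^{-n}},\qquad\phi_n=2^{-n}\sum_{j=1}^{2^n}f_{j2^{-n}}.
\]
The $a_n$ increase, the $b_n$ decrease, and $a_n\le b_n\le a_n+\ell2^{-n}$. Their common limit $w=\inf_nb_n$ is upper semi-continuous, and $w\ge Rf$.

Let $m\ge n$. Group the terms $Rf_s$ of $a_m$ according to the interval $[(j-1)2^{-n},j2^{-n})$ that contains $s$. Each term of the $j$-th group is below $f_{j2^{-n}}$, so $a_m\le\phi_n$. Letting $m\to\infty$, and using the convexity of $R$, we obtain
\[
w\le\phi_n\qquad\hbox{and}\qquad R\phi_n\le b_n\le w+\ell2^{-n}.
\]
In particular, $Rw\le w\le\phi_0=g$. The function $h=Rw$ therefore satisfies 1). It satisfies 2) because $h\le\phi_n$ and $R\phi_n=RR\phi_n\le h+\ell2^{-n}$.
\end{proof}

\begin{corollary}\label{continuous}
An idempotent Kantorovich operator $R$ with $Rf\ge f$ for all $f\in C(X)$ has a continuous fixed point.
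\end{corollary}

\begin{proof}
In Theorem \ref{insertion} we now have $h\le\phi\le R\phi\le h+\eps$. So $h$ is a uniform limit of continuous functions.
\end{proof}

For costs on $X\times X$ that satisfy the triangle inequality, this corollary belongs to the duality theory of Levin and Milyutin \cite{LM}. It fails without the hypothesis $Rf\ge f$, by Example \ref{discontinuous}.

\section{Weak KAM operators and stable solutions}\label{sec.operators}

\begin{lemma}\label{peierls}
A Kantorovich operator $R$ satisfies \eqref{P} if and only if $\oT f\le Rf$ for all $f\in C(X)$.
\end{lemma}

\begin{proof}
Assume \eqref{P}. Choose $n_k\to\infty$ and $x_k\to x$ with $T^{n_k}f(x_k)\to\oT f(x)$. Write $T^{n_k}f(x_k)=\int f\,d\nu_k-\T_{n_k}(\delta_{x_k},\nu_k)$, and pass to a subsequence with $\nu_k\to\nu$. Then
\[
\oT f(x)\le\int f\,d\nu-\cR(\delta_x,\nu)\le Rf(x).
\]
Conversely, if $\oT\le R$, then $T$ is power bounded. Let $f,g\in C(X)$ with $Rf<g$. By Lemma \ref{limsup}(2), $\T_{n_k}(\mu_k,\nu_k)\ge\int f\,d\nu_k-\int g\,d\mu_k$ for large $k$. Let $k\to\infty$, then let $g\downarrow Rf$, and take the supremum over $f$.
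\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
1) $\Rightarrow$ 2). Let $R$ be as in 1). Take $f,g\in C(X)$ with $Rf<g$, and let $h$ be given by Theorem \ref{insertion}. Then $Th=TRh=Rh=h$, and $h$ is stable because $\oT\le R$. Moreover $\oT f\le h\le g$. Letting $g\downarrow Rf$, we also obtain
\begin{equation}\label{least}
Rf\ge\inf\{h\,;\ h\hbox{ is a stable weak KAM solution and }h\ge\oT f\}.
\end{equation}

2) $\Rightarrow$ 3) is obvious.

3) $\Rightarrow$ 1). The existence of a stable function implies that $T$ is power bounded, so Lemma \ref{limsup} applies. Since $\oT\phi$ is always proper, any function of $\cU$ that satisfies the condition of Definition \ref{def.stable} is proper. The set $\cS$ of stable functions is convex, and it is closed under finite minima and the addition of constants. To see this, perform the same operations on the functions $\phi$.

For $f\in C(X)$, let $\cS_f=\{h\in\cS\,;\ h\ge\oT f\}$. This set is downward directed. It is non-empty because $\oT f\le\oT\phi+\|f-\phi\|_\infty$. Define
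\[
T_\infty f=\inf\cS_f.
\]
By the properties of $\cS$ and $\oT$, this is a Kantorovich operator and $T_\infty\ge\oT$. It thus satisfies \eqref{P}. We check the identities in four steps.

\textit{Step 1. Let $h\in\cS_f$, and let $w$ be one of the functions $h$, $Th$, $Tf$. For every $\eps>0$ there is $\chi\in C(X)$ with $w\le\chi$ and $\oT\chi\le h+\eps$. Consequently $T_\infty w\le h$.}

Choose a continuous $\phi\ge h$ with $\oT\phi\le h+\eps/3$, and set $\psi=\phi+2\eps/3$. Then $\oT\phi<\psi$ and $\oT f<\psi$. Since $w$ lies below $\phi$, $T\phi$ or $Tf$, Lemma \ref{limsup}(2) gives $T^nw<\psi$ for some $n$. By Lemma \ref{basic}(2), there is a continuous $\chi>w$ with $T^n\chi<\psi$. Lemma \ref{limsup}(3) now yields $\oT\chi\le\oT\psi\le h+\eps$. Thus $h+\eps\in\cS_\chi$, and $T_\infty w\le T_\infty\chi\le h+\eps$.

\textit{Step 2. $T_\infty T=T_\infty$.} Step 1 with $w=Tf$ gives $T_\infty Tf\le T_\infty f$. Conversely, if $g\ge Tf$ is continuous, then $\oT g\ge\oT f$, so $T_\infty g\ge T_\infty f$. Now let $g\downarrow Tf$.

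\textit{Step 3. $TT_\infty=T_\infty$.} Let $h\in\cS_f$, and take $\chi$ from Step 1 with $w=Th$. By Lemma \ref{limsup}(1),
\[
\oT\chi\le T\oT\chi\le Th+\eps\qquad\hbox{and}\qquad\oT f\le T\oT f\le Th.
\]
So $Th\in\cS_f$. Since $\cS_f$ is directed, we get $T_\infty f\le\inf_{h\in\cS_f}Th=TT_\infty f$. The sequence $T^nT_\infty f$ is therefore increasing. If $h\in\cS_f$ and $\phi$ is as in Definition \ref{def.stable}, then
\[
TT_\infty f\le\lim_nT^nT_\infty f\le\limsup_nT^n\phi\le h+\eps.
\]
This gives the reverse inequality.

\textit{Step 4. $T_\infty T_\infty=T_\infty$.} For $h\in\cS_f$, Step 1 gives $T_\infty T_\infty f\le T_\infty h\le h$. Hence $T_\infty T_\infty f\le T_\infty f$. On the other hand, every weak KAM solution $v\in USC(X)$ satisfies $v\le T_\infty v$. Indeed, for continuous $g\ge v$ we have $v=T^nv\le T^ng$, so $v\le\oT g\le T_\infty g$. By Step 3, this applies to $v=T_\infty f$.

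This proves 1). The right side of \eqref{least} is at least $T_\infty f$. So $T_\infty$ is the least operator as in 1), and the choice $R=T_\infty$ gives \eqref{formula}. Finally, let $h$ be a stable weak KAM solution, with $\phi$ as in Definition \ref{def.stable}. Then $h\le T_\infty h\le T_\infty\phi\le h+\eps$, so $T_\infty h=h$. A continuous solution is stable, with $\phi=h$.
\end{proof}

\begin{corollary}\label{barrier}
Under the conditions of Theorem \ref{main}, the transfer $\T_\infty$ of $T_\infty$ has the following properties.
\begin{enumerate}
\item $\T_n\star\T_\infty=\T_\infty\star\T_n=\T_\infty\star\T_\infty=\T_\infty\le\liminf_k\T_k$ for all $n\ge1$.
\item $\int T_\infty f\,d\nu-\T_\infty(\mu,\nu)\le\int T_\infty f\,d\mu$ for all $f\in C(X)$ and $\mu,\nu\in\P(X)$.
\item The Aubry set $\{\mu\,;\ \T_\infty(\mu,\mu)=0\}$ contains all minimal measures. A measure $\mu$ is minimal if and only if $\T(\mu,\mu)+\T_\infty(\mu,\mu)=0$.
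\end{enumerate}
\end{corollary}

\begin{proof}
Assertions 1) and 2) follow from Lemma \ref{basic}(3) and \eqref{P}. By idempotence, $\T_\infty(\mu,\mu)\le2\T_\infty(\mu,\mu)$, so $\T_\infty(\mu,\mu)\ge0$. If $\mu$ is minimal, then $\T_k(\mu,\mu)\le0$ for all $k$, so $\T_\infty(\mu,\mu)=0$. Since $\T(\mu,\mu)\ge0$ for every $\mu$, 3) follows.
\end{proof}

\begin{corollary}\label{sufficient}
The conditions of Theorem \ref{main} hold in each of the following cases.
\begin{enumerate}
\item $T$ has a continuous subsolution.
\item Every orbit $(T^nf)_n$, $f\in C(X)$, is a relatively compact subset of $C(X)$. In this case,
\[
T_\infty f=\Pi f=\lim_n\uparrow T^n\oT f\in C(X).
\]
\item We have $\sup_n\|T^n0\|_\infty<+\infty$, and there is $m\in\P(X)$ such that, for each $k$, the measures $\sigma$ with $\min_x\T(\delta_x,\sigma)\le k$ are uniformly absolutely continuous with respect to $m$.
\end{enumerate}
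\end{corollary}

\begin{proof}
1) A continuous subsolution $u$ is stable, with $\phi=u$.

2) By equicontinuity, $\oT f=\limsup_nT^nf$ is continuous. Its orbit is increasing and relatively compact, so it converges uniformly to a continuous solution $h$. This $h$ is stable, and it is the least subsolution above $\oT f$. Hence $T_\infty f=h=\Pi f$.

3) Since $T0$ is bounded below, on a uniformly bounded set of functions the supremum in \eqref{extension} can be restricted to the $\sigma$ with $\T(\delta_x,\sigma)\le k$, for a fixed $k$. By Egorov's theorem, $Tg_j\to Tg$ uniformly whenever the $g_j$ are uniformly bounded and converge $m$-a.e.\ to a bounded $g\in\cB$.

The solution $h_0$ is bounded by \eqref{compare}. Approximating it in this way by continuous functions, we see that $h_0=Th_0$ is upper semi-continuous. We may then take continuous $g_j\downarrow h_0$. For large $j$ we have $Tg_j\le h_0+\eps$, hence $T^ng_j\le h_0+\eps$ for all $n\ge1$, and so $\oT g_j\le h_0+\eps$. Thus $h_0$ is stable.
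\end{proof}

Case 1) includes the hypothesis $c=\min\T$, which says that the constants are subsolutions. Case 2) includes both continuity hypotheses of \cite{BG}, by the Arzel\`a--Ascoli theorem, and its formula is the one used there. Case 3) covers non-degenerate noise with discontinuous costs.

\begin{example}\label{discontinuous}
On $X=[0,1]$, let $Tg=\int_0^1g\,dx+\mathbf 1_{[0,1/2]}-\frac12$. This operator is idempotent, has $c=0$, and falls under case 3). A continuous stable function $u$ would satisfy $Tu=\oT u\le u$. Since $Tu$ and $u$ have the same integral, they would agree almost everywhere, which is impossible. So all stable functions are discontinuous.
\end{example}

For completeness, we also characterize the existence of a weak KAM operator when \eqref{P} is not required.

\begin{proposition}
$T$ has a weak KAM operator if and only if there are a weak KAM solution $h\in USC(X)$ and a convex lower semi-continuous $I:\P(X)\to\R\cup\{+\infty\}$ such that
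\[
I(\nu)=\min_\mu\{I(\mu)+\T(\mu,\nu)\}\quad\hbox{for all }\nu,
\]
and such that $I(\nu)$ and $\int h\,d\nu$ are both finite for some $\nu$.
\end{proposition}

\begin{proof}
Write $I^*(g)=\max_\nu\{\int g\,d\nu-I(\nu)\}$ for $g\in\cU$. Given a weak KAM operator $R$, take $h=R0$ and $I=\min_\mu\cR(\mu,\cdot)$. The equation for $I$ follows from $\cR\star\T=\cR$, and $I^*(h)=\max Rh=\max h$ is finite.

Conversely, given $h$ and $I$, the number $I^*(h)$ is finite, and $I^*(Tg)=I^*(g)$ by Lemma \ref{basic}(3). Set $Rg=h+I^*(g)-I^*(h)$ on $C(X)$. By \eqref{dini}, the same formula holds on $\cU$, and it gives $RR=TR=RT=R$.
\end{proof}

\subsection*{Mass transport with a lower semi-continuous cost}

Let $A:X\times X\to\R\cup\{+\infty\}$ be lower semi-continuous, and let $Tg(x)=\max_y\{g(y)-A(x,y)\}$, still normalized so that $c=0$. By \eqref{dini}, this formula holds on $\cU$. The iterate $T^n$ corresponds to the cost $A_n=A\star\dots\star A$, where $A\star B(x,y)=\min_z\{A(x,z)+B(z,y)\}$. Let $e_y$ be the function equal to $0$ at $y$ and to $-\infty$ elsewhere. Evaluating on $e_y$ shows that $A_n(x,y)=\T_n(\delta_x,\delta_y)$.

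\begin{lemma}\label{kernel}
If a Kantorovich operator $R$ preserves finite maxima on $C(X)$, then
\[
Rg(x)=\max_y\{g(y)-\cR(\delta_x,\delta_y)\}\qquad\hbox{for all }g\in\cU.
\]
\end{lemma}

\begin{proof}
The inequality $\ge$ follows from \eqref{extension}. For the other one, we may assume by \eqref{dini} that $g$ is continuous. Let $t$ exceed the right side. For each $y$ we have $R(g(y)+e_y)(x)<t$. By Lemma \ref{basic}(1), there is $g_y\in C(X)$ with $g_y(y)>g(y)$ and $Rg_y(x)<t$. By compactness, $g$ lies below the maximum of finitely many $g_y$. Hence $Rg(x)<t$.
\end{proof}

In particular, the present setting contains every transfer that is both backward and forward in the sense of \cite{BG}. Indeed, if $T^+$ is the forward operator, then $Tf\le g$ is equivalent to $f\le T^+g$ for continuous $f$ and $g$, and so $T$ preserves maxima.

\begin{theorem}\label{OT}
For a mass transport, the conditions of Theorem \ref{main} hold if and only if there is $u\in C(X)$ with $u(y)-u(x)\le A(x,y)$ for all $x,y$. In that case:
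\begin{enumerate}
\item $T_\infty g(x)=\max_y\{g(y)-A_\infty(x,y)\}$, where $A_\infty$ is lower semi-continuous and
\[
A\star A_\infty=A_\infty\star A=A_\infty\star A_\infty=A_\infty.
\]
\item There are a weak KAM solution $\psi_0\in USC(X)$ and a forward solution $\psi_1\in-USC(X)$, i.e., $\psi_1(y)=\min_x\{\psi_1(x)+A(x,y)\}$, that agree on $\{x\,;\ A_\infty(x,x)=0\}$ and are conjugate:
\[
\psi_0(x)=\sup_y\{\psi_1(y)-A_\infty(x,y)\},\qquad\psi_1(y)=\inf_x\{\psi_0(x)+A_\infty(x,y)\}.
\]
Here only the pairs with $A_\infty(x,y)<+\infty$ are used.
\end{enumerate}
\end{theorem}

\begin{proof}
Sufficiency is Corollary \ref{sufficient}(1). Assume now the conditions of Theorem \ref{main}. The operator $\oT$ preserves maxima. Hence $\cS$ is closed under maxima, and $T_\infty$ preserves them too. Lemma \ref{kernel} gives the formula in 1), with $A_\infty(x,y)=\T_\infty(\delta_x,\delta_y)$. The identities follow by evaluating $TT_\infty=T_\infty T=T_\infty T_\infty=T_\infty$ on $e_y$.

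Let $A_0(x,y)=-e_y(x)$, and set $D=\inf\{A_n\,;\ 0\le n\le\infty\}$. This function is bounded below, since $T$ is power bounded. It is non-positive on the diagonal. It satisfies the triangle inequality, since $A_n\star A_m=A_{n+m}$ for $0\le n,m\le\infty$.

It is also lower semi-continuous. Indeed, let $(x_k,y_k)\to(x,y)$, and choose $n_k$ with $A_{n_k}(x_k,y_k)\le D(x_k,y_k)+1/k$. After passing to a subsequence, either $n_k$ is constant, or the $n_k$ are finite and tend to infinity. We use the lower semi-continuity of that $A_{n_k}$ in the first case, and \eqref{P} in the second.

It follows that $g\mapsto\max_y\{g(y)-D(\cdot,y)\}$ satisfies the hypotheses of Corollary \ref{continuous}. Its continuous fixed point $u$ satisfies
\[
u(y)-u(x)\le D(x,y)\le\min\{A(x,y),A_\infty(x,y)\}.
\]
This proves necessity.

For 2), set $\psi_0(x)=\max_z\{u(z)-A_\infty(x,z)\}$ and $\psi_1(y)=\min_z\{u(z)+A_\infty(z,y)\}$. They are backward and forward solutions by 1). We have $\psi_0\le u\le\psi_1$, with equality wherever $A_\infty(x,x)=0$. If $A_\infty(x,y)$ is finite, choose $z$ with $A_\infty(x,y)=A_\infty(x,z)+A_\infty(z,y)$. Using this $z$ in both definitions gives $\psi_1(y)-\psi_0(x)\le A_\infty(x,y)$. Together with $\psi_0\le u\le\psi_1$, this yields both conjugacy relations.
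\end{proof}

\section{Ergodic optimization and counterexamples}\label{sec.ergodic}

Let $F:X\to X$ and $B:X\to\R$ be continuous, and let $Tg=g\circ F-B$. This is the mass transport whose cost equals $B(x)$ on the graph of $F$ and $+\infty$ elsewhere. Its Mather constant is the least integral of $B$ against an $F$-invariant probability measure. By Theorem \ref{OT}, $T_\infty$ exists exactly when $B$ has a continuous sub-action.

We now take $X=\R/\Z$, and identify sets and functions on $X$ with their periodic lifts. For a non-empty closed set $K$, let $d_K$ be the distance to $K$, and consider
\[
F_K(x)=x+d_K(x),\qquad T_Kg=g\circ F_K+d_K.
\]
The sets $K$ form a compact space for the Hausdorff metric, and $(K,g)\mapsto T_Kg\in C(X)$ is continuous. Circle maps with a prescribed set of fixed points are a standard source of examples in the study of Lyapunov functions; see \cite{FP}.

\begin{theorem}\label{circle}
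Every $T_K$ has Mather constant $0$ and satisfies $0\le T_K^n0\le1$ for all $n$. Moreover:
\begin{enumerate}
\item $T_K$ has a weak KAM solution in $USC(X)$ if and only if some point of $K$ is the limit of a strictly increasing sequence in $K$. In particular, $T_{\{0\}}$ is power bounded and has no weak KAM operator.
\item $T_K$ satisfies the conditions of Theorem \ref{main} if and only if $K$ is uncountable.
\item None of the following properties of $T_K$ defines a Borel set of parameters $K$: having a weak KAM solution in $USC(X)$, having a weak KAM operator, having one that satisfies the Peierls inequality.
\end{enumerate}
\end{theorem}

\begin{proof}
Call the components of $\R\setminus K$ \textit{gaps}. The map $F=F_K$ fixes the points of $K$. On the left half of a gap $(a,b)$ it doubles the distance to $a$, and it sends the right half to $b$. So every point of $(a,b]$ reaches $b$ in finitely many steps. We have $T_K^n0(x)=F^n(x)-x\in[0,1]$. Integrating this against an invariant measure $\mu$ gives $n\int d_K\,d\mu\le1$ for all $n$, so $c=0$.

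For a periodic function $h$, put $H(x)=h(x)+x$. Then $T_Kh=h$ reads $H\circ F=H$, and $T_Kh\le h$ reads $H\circ F\le H$.

1) If $y$ is the limit of a strictly increasing sequence in $K$, then $F^{-1}(y)=\{y\}$, and $e_y$ is a weak KAM solution. If there is no such point, every real number lies in $(a,b]$ for some gap $(a,b)$. Suppose that $h\in USC(X)$ is a solution, with $h(x_0)$ finite. The set $\{H\ge H(x_0)\}$ is closed, and it is bounded below because $H(x)\le x+\max h$. Its least element lies in an interval $(a,b]$ on which $H$ is constant. This is a contradiction.

2) If $K$ is uncountable, it carries a non-atomic probability measure. Let $H$ be a distribution function of its periodic lift. Then $H$ is continuous, constant on the closure of each gap, and $H(x+1)=H(x)+1$. Thus $H(x)-x$ is a continuous weak KAM solution.

Conversely, Theorem \ref{OT} gives a continuous subsolution $h$. For a gap $(a,b)$ and $x\in(a,b)$ we have $H(b)\le H(x)$, and so $H(b)\le H(a)$. Suppose that some real $t$ is not in $H(K)$. Since $H(x)-x$ is bounded, there is a least $b\in K$ with $H(b)\ge t$, and in fact $H(b)>t$. By continuity, $b$ is the right end of a gap $(a,b)$. Then $H(a)<t<H(b)$, which is impossible. Hence $H(K)=\R$, and $K$ is uncountable.

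3) We use the boundedness theorem for the Cantor--Bendixson rank \cite[Section 34.D and Theorem 35.23]{Ke}: on an analytic family of countable compact subsets of $X$, this rank is bounded by a countable ordinal. For each of the three properties, let $\mathcal N$ be the family of those $K$ for which it fails. By 2), all members of $\mathcal N$ are countable. For every countable ordinal $\alpha$, the compact space $\omega^\alpha+1$ has a continuous order-reversing embedding in $[0,1/2]$. Its image has rank at least $\alpha$, and it belongs to $\mathcal N$ by 1). So $\mathcal N$ is not analytic, and therefore not Borel.
\end{proof}

Without a growth condition, even discontinuous solutions may fail to exist.

\begin{example}\label{nosolution}
Let $F=F_{\{0\}}$ and $Tg=g\circ F+r$, where $r=1/|\log d_{\{0\}}|$ and $r(0)=0$. The function $r$ is continuous. Every orbit ends at $0$, so $\delta_0$ is the only invariant measure and $c=0$. If $Th=h$, then $h(x)=h(0)+\sum_nr(F^nx)$, a sum with finitely many non-zero terms. If $h$ is proper, then $h(0)$ is finite, and
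\[
h(2^{-k})=h(0)+\frac1{\log2}\sum_{j=1}^k\frac1j\longrightarrow+\infty.
\]
Hence $T$ has no weak KAM solution, although $\lim_nT^n0$ is finite everywhere.
\end{example}

This example fits the general setting of \cite[Section 7]{BG}: in the notation used there, take $X^*=X$, $X_{x^*}=\{F(x^*)\}$ and $\tau_{x^*}(F(x^*))=x^*$. The existence of a bounded above solution asserted in that setting therefore needs a further hypothesis. It is enough that the map be open, as one-sided subshifts of finite type are. For expanding maps the resulting solutions are the tropical eigen-densities studied by Li and Sun \cite{LS}, and we include the short argument without any claim of novelty.

\begin{proposition}
If $F$ is continuous and open and $B$ is continuous, then $Tg=g\circ F-B$ has a weak KAM solution in $USC(X)$.
\end{proposition}

\begin{proof}
Normalize $c=0$. For $0<\lambda<1$, let $u_\lambda=-\sum_{n\ge0}\lambda^nB\circ F^n$, with maximum $M_\lambda$ attained at $x_\lambda$. Integrating against a minimal measure shows that $M_\lambda\ge0$. Also $(1-\lambda)M_\lambda=-\int B\,d\nu_\lambda$, where $\nu_\lambda=(1-\lambda)\sum_n\lambda^n\delta_{F^nx_\lambda}$. The limit points of $\nu_\lambda$ as $\lambda\to1$ are invariant, so $(1-\lambda)M_\lambda\to0$. The functions $w_\lambda=u_\lambda-M_\lambda$ satisfy
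\[
w_\lambda=\lambda w_\lambda\circ F-B-(1-\lambda)M_\lambda.
\]
The function $h(x)=\limsup_{\lambda\to1,\,y\to x}w_\lambda(y)$ is upper semi-continuous, with maximum $0$. Since $F$ maps a basis of neighbourhoods of $x$ to a basis of neighbourhoods of $F(x)$, the equation passes to the upper limit and gives $h=h\circ F-B$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} M. Akian and S. Gaubert, Spectral theorem for convex monotone homogeneous maps, and ergodic control, \textit{Nonlinear Anal.} 52 (2003), 637--679.

\bibitem{AS} J. Auslander and P. Seibert, Prolongations and stability in dynamical systems, \textit{Ann. Inst. Fourier} 14 (1964).

\bibitem{BB} P. Bernard and B. Buffoni, Weak KAM pairs and Monge--Kantorovich duality, \textit{Adv. Stud. Pure Math.} 47 (2007).

\bibitem{BS} D. P. Bertsekas and S. E. Shreve, \textit{Stochastic Optimal Control: The Discrete Time Case}, Academic Press, 1978.

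\bibitem{BG0} M. Bowles and N. Ghoussoub, Mather measures and ergodic properties of Kantorovich operators associated to general mass transfers, arXiv:1905.05793.

\bibitem{BG} M. Bowles and N. Ghoussoub, Ergodic properties of Kantorovich operators, arXiv:2401.00322.

\bibitem{FP} A. Fathi and P. Pageault, Aubry--Mather theory for homeomorphisms, \textit{Ergodic Theory Dynam. Systems} 35 (2015).

\bibitem{GL} E. Garibaldi and A. O. Lopes, On the Aubry--Mather theory for symbolic dynamics, \textit{Ergodic Theory Dynam. Systems} 28 (2008).

\bibitem{G} N. Ghoussoub, A general Aubry--Mather theory, arXiv:2608.06344.

\bibitem{Ke} A. S. Kechris, \textit{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{LM} V. L. Levin and A. A. Milyutin, The problem of mass transfer with a discontinuous cost function and a mass statement of the duality problem for convex extremal problems, \textit{Russian Math. Surveys} 34 (1979).

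\bibitem{LS} Z. Li and Y. Sun, Tropical thermodynamic formalism, arXiv:2408.10169.

\bibitem{MS} A. P. Maitra and W. D. Sudderth, \textit{Discrete Gambling and Stochastic Games}, Springer, 1996.

\bibitem{Na} L. Nachbin, \textit{Topology and Order}, Van Nostrand, 1965.

\bibitem{Pe} Y. Peres, A combinatorial application of the maximal ergodic theorem, \textit{Bull. London Math. Soc.} 20 (1988).

\bibitem{Sc} M. Sch\"al, Average optimality in dynamic programming with general state space, \textit{Math. Oper. Res.} 18 (1993).

\bibitem{St} R. E. Strauch, Negative dynamic programming, \textit{Ann. Math. Statist.} 37 (1966).

\end{thebibliography}
\end{document}
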